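# Farthest points and the little Grothendieck inequality for JB\*-algebras and JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda, Peralta and Pfitzner proved that for every bounded operator $T$ from a JB\*-algebra into a Hilbert space and every $\varepsilon>0$, there is a norm-one functional $\varphi$ with $\|Tx\|\le(\sqrt2+\varepsilon)\|T\|\,\|x\|_\varphi$ for all $x$. We give a short, elementary proof. We choose a small vector $h$ for which $\|Tz+h\|^2$ attains its maximum on the unit ball of the bidual, and differentiate twice at the maximum. The proof uses no earlier Grothendieck inequality, no structure theory, and no unitaries or tripotents. It applies unchanged to all JB\*-triples, which answers a question of the same authors.

## 1. Introduction

All spaces are complex, and inner products are linear in the first variable. The Barton–Friedman seminorms $\|\cdot\|_\varphi$ are recalled in Section 2.

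**Theorem.** *Let $E$ be a nonzero JB\*-triple, for example a JB\*-algebra or a C\*-algebra. Let $T:E\to H$ be a bounded linear operator into a Hilbert space, and let $\varepsilon>0$. Then there is a norm-one functional $\varphi\in E^*$ such that*
$$
\|Tx\|\le(\sqrt2+\varepsilon)\,\|T\|\,\|x\|_\varphi\qquad(x\in E).
$$
*If $E$ is a JBW\*-triple and $T$ is weak\*-to-weak continuous, then $\varphi$ can be chosen in the predual of $E$.*

### Previous results

The inequality descends from the little Grothendieck theorem for $C(K)$ and its extension to C\*-algebras by Pisier [15] and Haagerup [8].

- Barton and Friedman [1] obtained the constant $\sqrt2$ for JB\*-triples. Their argument needs $T^{**}$ to attain its norm, as was pointed out in [13, 14].
- Peralta and Rodríguez Palacios [14] removed this assumption at the cost of a second functional. Their bound is $(\sqrt2+\varepsilon)\|T\|\bigl(\|x\|_{\varphi_1}^2+\varepsilon\|x\|_{\varphi_2}^2\bigr)^{1/2}$.
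- Hamhalter, Kalenda, Peralta and Pfitzner [10] obtained a single functional for every JB\*-triple, with constant $2+\varepsilon$.
- Kalenda, Peralta and Pfitzner [11, Theorem 1.3] obtained a single functional with constant $\sqrt2+\varepsilon$ for JB\*-algebras. They also showed that no constant below $\sqrt2$ is possible.

To my knowledge, [11] contains the only previous proofs of the last result. The shortest route given there starts from the two-functional theorem of [14] and merges the two functionals. The merging uses:

- a decomposition of JBW\*-algebras and the theory of finite tripotents from [9];
- the Russo–Dye theorem for JB\*-algebras;
- norm-preserving normal extensions of functionals to a von Neumann algebra;
- perturbation estimates for polar decompositions of functionals;
- the comparison of seminorms in [10, Proposition 3.2].

### What is new

**A simpler proof.** The proof below uses neither the two-functional theorem nor any of the tools just listed. In [14], the operator $T$ is approximated by a norm-attaining operator, and the second functional pays for the error. We leave $T$ unchanged and move the origin of $H$ instead. The function
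$$
z\mapsto\|Tz+h\|^2
$$
has the same quadratic part for every $h$, and it attains its maximum on the bidual ball for some arbitrarily small $h$. The second-derivative test therefore estimates $T$ itself, and no second functional appears.

**A more general statement.** The Theorem holds for all JB\*-triples, where the best previous constant was $2+\varepsilon$. This answers Questions 8.1 and 8.7 of [11] affirmatively. (We use the numbering of the arXiv version.)

The ingredients are classical. Second-order expansion at a norming point is the method of [8] and [1]. Lemma 1 is a case of Edelstein's theorem on farthest points [7], and Lemma 2 belongs to Kaup's theory [12]. We prove both lemmas in full.

## 2. Background

A JB\*-triple is a Banach space $E$ with a continuous triple product $\{a,b,c\}$ that is symmetric and bilinear in $a,c$ and conjugate linear in $b$. The product satisfies the Jordan triple identity, each operator $c\mapsto\{a,a,c\}$ is hermitian with nonnegative spectrum, and $\|\{a,a,a\}\|=\|a\|^3$. Every JB\*-algebra is a JB\*-triple [4] under
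$$
\{a,b,c\}=(a\circ b^*)\circ c+(c\circ b^*)\circ a-(a\circ c)\circ b^*.
$$

A JBW\*-triple is a JB\*-triple $M$ that has a predual $M_*$. For a norm-one $\varphi\in M_*$, choose a norm-one $e\in M$ with $\varphi(e)=1$ and put
$$
\|x\|_\varphi^2=\varphi\{x,x,e\}\qquad(x\in M).
$$
This number is nonnegative and does not depend on the choice of $e$ [1, Proposition 1.2].

The bidual $E^{**}$ of a JB\*-triple is a JBW\*-triple containing $E$ as a subtriple [6, 2]. For $\varphi\in E^*=(E^{**})_*$, the seminorm $\|\cdot\|_\varphi$ on $E$ is defined by restriction from $E^{**}$.

So far we have recalled only what is needed to state the Theorem. The proof uses the following two basic facts.

**(A)** *If $u\in E$ and $\rho\in E^*$ satisfy $\|u\|=\|\rho\|=\rho(u)=1$, then $\rho\{a,b,u\}=\overline{\rho\{b,a,u\}}$ for all $a,b\in E$.*

Indeed, a hermitian operator has real numerical range, so $\rho\{a,a,u\}$ is real for every $a$. Now polarize.

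**(B)** *If $\|w\|\le2$, then $\|3w-\{w,w,w\}\|\le2$.*

This is the functional calculus of a single element. The closed subtriple generated by $w$ is isometrically isomorphic to some $C_0(S)$ with the product $\{f,g,k\}=f\bar gk$ (see [12, §1] or [5]). It remains to note that $|3s-s^3|\le2$ for $0\le s\le2$.

## 3. Two lemmas

We prove the first lemma by the iteration of Borwein and Preiss [3].

**Lemma 1.** *Let $K$ be a nonempty closed subset of the closed unit ball of a Hilbert space $H$, and let $\delta>0$. There is $h\in H$ with $\|h\|\le\delta$ such that $y\mapsto\|y+h\|$ attains its maximum on $K$.*

*Proof.* Put $F_0(y)=(1+\delta)\|y\|^2$. For $n\ge1$, choose $y_n\in K$ and define $F_n$ so that
$$
F_{n-1}(y_n)\ge\sup_K F_{n-1}-8^{-n},\qquad
F_n(y)=F_{n-1}(y)-\delta2^{-n}\|y-y_n\|^2. \tag{1}
$$
Since $F_n(y_n)=F_{n-1}(y_n)$, we have
$$
\begin{aligned}
\delta2^{-n}\|y_{n+1}-y_n\|^2&=F_{n-1}(y_{n+1})-F_n(y_{n+1})\\
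&\le\bigl(F_{n-1}(y_n)+8^{-n}\bigr)-\bigl(F_n(y_n)-8^{-n-1}\bigr)\le2\cdot8^{-n}.
\end{aligned}
$$
Thus $\|y_{n+1}-y_n\|\le2^{-n}\sqrt{2/\delta}$, so $(y_n)$ converges to some $k\in K$.

Put $h=\delta\sum_{n\ge1}2^{-n}y_n$, so that $\|h\|\le\delta$. The functions $F_n$ converge uniformly on $K$ to
$$
F(y)=(1+\delta)\|y\|^2-\delta\sum_{n\ge1}2^{-n}\|y-y_n\|^2=\|y+h\|^2+\text{constant}.
$$
Letting $n\to\infty$ in the inequality in (1) gives $F(k)\ge\sup_KF$. ∎

The second lemma provides curves in the unit sphere. Testing a vector field against supporting functionals, as we do here, is a known device; see Stachó [16].

**Lemma 2.** *Let $M$ be a JB\*-triple, and let $e,x\in M$ with $\|e\|=1$. The solution of*
$$
z'(t)=x-\{z(t),x,z(t)\},\qquad z(0)=e, \tag{2}
$$
*satisfies $\|z(t)\|=1$ for all real $t$ near $0$.*

*Proof.* The right side of (2) is a continuous polynomial in $z(t)$, so a unique smooth solution exists near $0$.

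We first claim that whenever $u\in M$ and $\rho\in M^*$ satisfy $\|u\|=\|\rho\|=\rho(u)=1$, we have
$$
\operatorname{Re}\rho\{u,x,u\}=\operatorname{Re}\rho(x). \tag{3}
$$
By (B), the function $G(w)=\operatorname{Re}\rho(3w-\{w,w,w\})$ is at most $2$ near $u$. Also $G(u)\ge3-\|u\|^3=2$. So $G$ has a local maximum at $u$, and its derivative in the direction $x$ vanishes:
$$
3\operatorname{Re}\rho(x)=2\operatorname{Re}\rho\{x,u,u\}+\operatorname{Re}\rho\{u,x,u\}.
$$
By (A), the right side equals $3\operatorname{Re}\rho\{u,x,u\}$. This proves (3).

Now put $r(t)=\|z(t)\|$. Choose $\tau>0$ so small that $3\tau\|x\|<1$ and $0<r\le2$ on $[-\tau,\tau]$. On this interval $r$ is Lipschitz, hence absolutely continuous.

Let $t$ be an interior point at which $r$ is differentiable, and choose a norm-one $\rho\in M^*$ with $\rho(z(t))=r(t)$. The nonnegative function $s\mapsto r(s)-\operatorname{Re}\rho(z(s))$ vanishes at $t$, so its derivative at $t$ is zero. By (2), and by (3) with $u=z(t)/r(t)$,
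$$
r'(t)=\operatorname{Re}\rho(z'(t))=\bigl(1-r(t)^2\bigr)\operatorname{Re}\rho(x).
$$
Hence $|r'|\le3\|x\|\,|r-1|$ almost everywhere. Since $r(0)=1$, the number $m=\max_{[-\tau,\tau]}|r-1|$ satisfies $m\le3\tau\|x\|\,m$. Therefore $m=0$. ∎

## 4. Proof of the Theorem

It suffices to consider a weak\*-to-weak continuous operator $T:M\to H$ on a JBW\*-triple and to find $\varphi\in M_*$. The general case follows by applying this to $T^{**}:E^{**}\to H$. The case $T=0$ is trivial, so we assume $\|T\|=1$. Choose $\delta>0$ with $2(1+\delta)\le(\sqrt2+\varepsilon)^2$.

**Step 1: the functional.** Let $B_M$ be the closed unit ball of $M$. The set $T(B_M)$ is weakly compact, hence norm closed. By Lemma 1, there are $h\in H$ with $\|h\|\le\delta$ and $e\in B_M$ such that
$$
\|Tz+h\|^2\le\|Te+h\|^2\qquad(z\in B_M).
$$
Define $\psi(z)=\langle Tz,\,Te+h\rangle$. Then $\psi\in M_*$ and $\|\psi\|\le1+\delta$. Writing $Tz+h=T(z-e)+(Te+h)$ and expanding the square, we obtain
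$$
\|T(z-e)\|^2\le2\operatorname{Re}\psi(e-z)\qquad(z\in B_M). \tag{4}
$$
Since $T\neq0$, (4) shows that $\psi\ne0$. It also shows that $\operatorname{Re}\psi$ attains its maximum over $B_M$ at $e$. Hence $\psi(e)=\|\psi\|$ and $\|e\|=1$.

Put $\varphi=\psi/\|\psi\|$. By the definition of the seminorm,
$$
\psi\{x,x,e\}=\|\psi\|\,\|x\|_\varphi^2\qquad(x\in M). \tag{5}
$$

**Step 2: the estimate.** Fix $x\in M$ and put $q=\{e,x,e\}$. The curve in Lemma 2 satisfies $z'(0)=x-q$. Differentiating (2) gives $z''(0)=-2\{x-q,x,e\}$.

By Lemma 2 and (4), the function
$$
t\mapsto2\operatorname{Re}\psi(e-z(t))-\|T(z(t)-e)\|^2
$$
is nonnegative near $0$ and vanishes at $0$. Its second derivative at $0$ is therefore nonnegative, which says that
$$
\|T(x-q)\|^2\le2\operatorname{Re}\psi\{x-q,x,e\}.
$$
Replacing $x$ by $ix$ replaces $q$ by $-iq$, and so gives
$$
\|T(x+q)\|^2\le2\operatorname{Re}\psi\{x+q,x,e\}.
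$$
Average these two inequalities. By the parallelogram law and (5),
$$
\|Tx\|^2+\|Tq\|^2\le2\|\psi\|\,\|x\|_\varphi^2\le2(1+\delta)\|x\|_\varphi^2.
$$
Hence $\|Tx\|\le(\sqrt2+\varepsilon)\|x\|_\varphi$. ∎

## 5. The constant

No constant below $\sqrt2$ is possible, even for C\*-algebras [11, Example 7.2]. For triples there is a short example [11, Example 8.2]. Give the Hilbert space $\mathbb C^2$ the product $\{a,b,c\}=\frac12(\langle a,b\rangle c+\langle c,b\rangle a)$, and let $T$ be the identity. Every norm-one functional has the form $\varphi=\langle\cdot,e\rangle$, and $\|Tx\|=\sqrt2\,\|x\|_\varphi$ for $x\perp e$. Together with the Theorem, this shows that the infimum of the constants valid for all JB\*-triples is exactly $\sqrt2$.

If $T^{**}$ attains its norm, we may take $h=0$ in Section 4, which recovers the Barton–Friedman inequality with constant $\sqrt2$. We do not decide whether $\varepsilon$ can be removed for every operator [11, Question 7.1].
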